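# A short proof that reversible interval exchanges have reversers of finite order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guelman and Liousse proved that an interval exchange transformation which is conjugate to its inverse is conjugate to it by an element of finite order. We prove this directly from the definitions. The key step is one paragraph: it examines the leftmost solution of an equation $f^n(y)=y+t$. We also show that the theorem is optimal. For every $k\ge2$ there is a reversible minimal interval exchange all of whose reversers have order $2^k$.

## 1. Introduction

An *interval exchange transformation* (IET) of $I=[0,\ell)$ is a bijection of $I$ that is a translation on each piece of a finite partition into intervals $[a,b)$. The IETs of $I$ form a group. An IET $h$ *reverses* $f$ if $hfh^{-1}=f^{-1}$, and $f$ is then called *reversible*.

**Theorem 1** (Guelman–Liousse [GL19, Theorem 5]). *Every reversible IET is reversed by an IET of finite order. This order can be taken to be $2^k$ with $k\ge1$, so the reverser is an involution or has order divisible by $4$.*

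### Previous work

The difficult case is that of a *minimal* IET, one whose orbits are all dense. The proof in [GL19], the only one I know in the literature, uses five ingredients:

1. Novak's theorem that the number of discontinuities of $f^n$ is bounded or grows linearly [No, Theorem 1.1].
2. His classification of the bounded case in terms of rotations [No, Theorem 1.2].
3. The conjugacy classes and centralizers of irrational rotations.
4. A conjugation of every free action of $BS(1,-1)$ into a group $G_n\cong(\mathbb S^1)^n\rtimes\mathcal S_n$.
5. A description of the reversible elements of $G_n$.

Novak's proof of (2) rests on a theorem of Li. Dahmani, Fujiwara and Guirardel [DFG] obtain (1) and (2) instead by surgery on a suspension of $f$. The later treatment of (4) in [GL23] still depends on (1)–(3). One could bypass (4) and (5) with Novak's description of centralizers, but that also depends on (1)–(3).

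### What is new

Our proof uses none of (1)–(5). It does not count discontinuities of iterates, separate bounded from linear growth, or conjugate $f$ to a normal form. All of this is replaced by a direct proof of the following effective form of [GL19, Theorem 4(2)]. We write $C(f)$ for the centralizer of $f$ in the group of IETs.

**Theorem 2.** *Let $f$ be a reversible minimal exchange of $r$ intervals. Then $[C(f):\langle f\rangle]\le r^2$, and every reverser of $f$ has order at most $2r^2$.*

Theorem 1 follows by the classical decomposition into periodic and minimal parts. We include a proof of that decomposition, so Sections 2–4 rely on no outside result.

O'Farrell and Short [FS] ask, for a given group, whether every reversible element is reversed by an involution. Theorem 1 was given in [GL19] as a partial answer for IETs. In Section 5 we show that the answer is no, and that the orders in Theorem 1 cannot be bounded. To my knowledge this is new. A shift space whose reversers all have order $4$ appears in [BRY].

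**Theorem 3.** *For every $k\ge2$ there is a reversible minimal IET all of whose reversers have order exactly $2^k$.*

Section 6 gives short proofs of the two theorems of [GL19] on reversibility in $G_n$. Sections 5 and 6 are not needed for Theorem 1. We neither use nor reprove the classification of free actions.

## 2. Conventions

Orbits are two-sided. A set is *elementary* if it is a finite union of intervals $[a,b)$. Elementary sets are preserved by Boolean operations and by IETs. For IETs $u,v$, any condition on the value of $u(x)-v(x)$ defines an elementary set. A nonempty elementary set has a least element.

An IET $u$ is *regular* at $x$ if it is a translation on an open interval of $\mathbb R$ containing $x$. The other points of $I$, namely $0$ and the discontinuities, are its *break points*. An exchange of $r$ intervals has at most $r$ break points.

If $u$ is regular at $x$, then $u^{-1}$ is regular at $u(x)$. If moreover $v$ is regular at $u(x)$, then $vu$ is regular at $x$. This gives a standard observation, used also in [DFG, GL19].

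**Lemma 4.** *Let $g\in C(f)$ be regular at $y$ and at $f^n(y)$, and suppose that $f^n$ is not regular at $y$. Then the $f$-orbits of $y$ and of $g(y)$ both contain break points of $f$.*

*Proof.* Since $f^n=g^{-1}f^ng$, the map $f^n$ is not regular at $g(y)$ either. But along an orbit containing no break point of $f$, every power of $f$ is regular. ∎

A minimal $f$ has no periodic point, and its only nonempty invariant elementary set is $I$. The set where two elements of $C(f)$ agree is invariant and elementary. Hence:

$$\text{if $f$ is minimal, an element of $C(f)$ is determined by its value at any one point.}\tag{$*$}$$

## 3. The minimal case: proof of Theorem 2

Let $h$ reverse $f$, and let $g\in C(f)$.

**Claim.** *Some element of the coset $\langle f\rangle g$ maps a break point of $f$ to a break point of $f$.*

Choose $c>0$ such that $g$ is regular on $(0,c)$. All the maps $f^jh$ reverse $f$. By minimality one of them, say $w$, satisfies $x:=w(0)<c$. Again by minimality, there is $n\neq0$ such that $t:=f^{-n}(0)$ is positive and so small that $w(t)=x+t<c$. Then
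$$f^n(x)=f^nw(0)=wf^{-n}(0)=x+t.$$

Let $y$ be the **least** point satisfying $f^n(y)=y+t$. If $y=0$, then $f^n(0)=t=f^{-n}(0)$, so $0$ is periodic, which is impossible. Therefore
$$0<y<y+t\le x+t<c,$$
and $g$ is regular at $y$ and at $f^n(y)$. Because $y$ is least, $f^n$ is not regular at $y$. By Lemma 4, $f$ has break points of the form $f^a(y)$ and $f^bg(y)$. The map $f^{b-a}g$ sends the first to the second, which proves the claim.

There are at most $r^2$ ordered pairs of break points. So the claim and $(*)$ give $[C(f):\langle f\rangle]\le r^2$.

Since $h^2\in C(f)$, we have $h^{2d}=f^m$ for some $1\le d\le r^2$ and $m\in\mathbb Z$. Conjugating by $h$ gives $f^m=f^{-m}$. Hence $m=0$ and $h^{2d}=\mathrm{id}$. ∎

The last paragraph is a familiar argument on reversing symmetries; see [BR, Fact 11].

## 4. The general case

The following decomposition is due to Mayer, Keane and Arnoux [Ma, Ke, Ar81]. A reader who knows it can skip the proof.

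**Lemma 5.** *The periodic points of an IET $f$ have bounded period and form an elementary set $P$. The set $I\setminus P$ is a finite disjoint union of invariant elementary sets, the* minimal components, *in each of which every orbit is dense.*

*Proof.* The set $P_n$ of points of exact period $n$ is invariant and elementary. If it is nonempty, then $f,\dots,f^n$ cannot all be regular at its least element, so $P_n$ contains a break point of $f$. Thus only finitely many $P_n$ are nonempty.

Every nonempty invariant elementary set $A\subset I\setminus P$ also contains a break point. Otherwise $f$ would permute the finitely many left endpoints of the connected components of $A$, and these would be periodic. We may therefore partition $I\setminus P$ into the largest possible number of such sets. Each piece $M$ then has no proper nonempty invariant elementary subset.

It remains to show that every orbit in $M$ meets a given interval $U=[a,b)\subset M$. Put $D_0=U$ and $D_{n+1}=f(D_n)\setminus U$. Then $D_n=f^nU\setminus\bigcup_{0\le j<n}f^jU$, so these elementary sets are pairwise disjoint. Hence there is $N$ such that, for $n\ge N$, the set $D_n$ contains no break point and no preimage of $a$ or $b$.

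For $n\ge N$, the map $f$ translates each interval $L\subset D_n$ either into $U$ or into $D_{n+1}$. By disjointness, the second alternative occurs at most $\ell/|L|$ times in succession. Applying this to the finitely many intervals of $D_N$ shows that $D_n$ is eventually empty. So $V=\bigcup_{n\ge0}f^nU$ is elementary. As $fV\subset V$ and the lengths agree, $fV=V$. Thus $V=M$. ∎

**Proof of Theorem 1.** Let $h$ reverse $f$. It preserves $P$. It also permutes the minimal components, since these are the inclusion-minimal nonempty invariant elementary subsets of $I\setminus P$. We define a new reverser $\tau$ piece by piece, as in [GL19]; for the periodic part see also [GL22].

*On $P$.* Let $Y$ be the set of points of $P$ that are least in their orbit. It is elementary because the periods are bounded. Put $\tau(f^jy)=f^{-j}y$ for $y\in Y$. This is a well-defined involution of $P$ that reverses $f$. It is a piecewise translation, since it equals $f^{-2j}$ on $f^jY$.

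*On a cycle $M,hM,\dots,h^{s-1}M$ of minimal components, with $s$ even.* Put $\tau=h$ on $h^jM$ for even $j$, and $\tau=h^{-1}$ for odd $j$. This is an involution that reverses $f$.

*On such a cycle with $s$ odd.* Put $\tau=h^s$. It reverses $f$ and preserves each component of the cycle. Placing the intervals of a component end to end turns the restriction of $f$ into a minimal IET. So $\tau$ has finite order on each component, by Theorem 2.

There are finitely many pieces, so $\tau$ is an IET of finite order that reverses $f$. Write its order as $2^kq$ with $q$ odd. Then $\tau^q$ reverses $f$ and has order $2^k$. If $k=0$, then $f^2=\mathrm{id}$, and a reverser of order $2$ is $f$ itself, or the half-turn of $I$ when $f=\mathrm{id}$. ∎

As in [GL19], it follows that $f=(f\tau)\tau^{-1}$ is a product of two IETs of finite order, because $(f\tau)^2=\tau^2$. By the construction on $P$, each factor is a product of at most two involutions.

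## 5. Optimality: proof of Theorem 3

We first recall an observation from [GL19].

**Lemma 6.** *A reverser $h$ of a minimal IET $f$ has no fixed point.*

*Proof.* The fixed set of $h$ is elementary. If nonempty, it contains points $x$ and $f^nx$ with $n\ne0$. Then $f^nx=hf^nx=f^{-n}x$, so $x$ is periodic, a contradiction. ∎

We use one published result. Let $\alpha\in(0,1)$ satisfy $\alpha+\alpha^2+\alpha^3=1$. Let $\sigma$ exchange the two halves of each of the intervals
$$[0,\alpha),\qquad[\alpha,\alpha+\alpha^2),\qquad[\alpha+\alpha^2,1),$$
and let $\rho$ exchange the two halves of $[0,1)$. *The Arnoux–Yoccoz map $\rho\sigma$ is minimal* [AY, Ar88]. Hence so is its inverse $T=\sigma\rho$, which is reversed by $\rho$.

**Construction.** Put $m=2^{k-1}$ and $K=\mathbb Q(\alpha)$. Choose $p\in(0,\frac12)\setminus K$, and put $q=p+\frac12$ and $A=\{x:x<\sigma x\}$. Identify $X=[0,1)\times\mathbb Z/m$ with $[0,m)$ by $(x,a)\mapsto x+a$ for $0\le a<m$. Define IETs of $X$ by
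$$z(x,a)=(x,a+1),\qquad S(x,a)=\bigl(\sigma x,\ a+\mathbf 1_A(x)\bigr),\qquad H(x,a)=\bigl(\rho x,\ a+\mathbf 1_{[p,q)}(x)\bigr).$$

The involutions $\sigma$ and $\rho$ exchange $A$ and $[p,q)$, respectively, with their complements. Hence $S^2=H^2=z$. The map $F=S^{-1}H$ projects to $T$ and commutes with $z$. It is reversed by $H$, because
$$HFH^{-1}=HS^{-1}=H^{-1}zS^{-1}=H^{-1}S=F^{-1}.$$

All these maps translate by elements of $K$, and $S^{\pm1}$ is regular outside $K$. So the break points of $F$ outside $K$ are exactly the points of
$$\Sigma=\{p,q\}\times\mathbb Z/m,$$
which is a single $H$-orbit.

The point $p$ is not $T$-periodic. Its $T$-orbit does not contain $q=\rho p$, by Lemma 6 applied to the reversers $T^j\rho$. Therefore:
$$\text{each point $s=(p,a)$ is the only break point of $F$ on its $F$-orbit.}\tag{$**$}$$

**$F$ is minimal.** Since $T$ has no periodic point, neither has $F$. Let $U$ be a minimal component of $F$. It projects onto $[0,1)$ by minimality of $T$, so it contains some $s=(p,a)$.

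Both $s$ and $Fs$ are interior points of $U$. Otherwise, by $(**)$, the whole backward orbit of $s$ or the whole forward orbit of $Fs$ would consist of left endpoints of $U$, and there are only finitely many of these.

For small $\varepsilon>0$ we have $zH(s-\varepsilon)=(q-\varepsilon,a+1)=H(s)-\varepsilon$. Applying $S^{-1}$ gives
$$zF(s-\varepsilon)=F(s)-\varepsilon.$$
So the minimal components $zU$ and $U$ meet, and hence coincide. Since $U$ projects onto $[0,1)$, it follows that $U=X$.

**$C(F)=\langle F,z\rangle$.** Fix $s=(p,0)$ and let $g\in C(F)$. For large $n$, the map $g$ is regular at $F^{-n}s$ and at $F^ns$. The map $F^{2n}$ is not regular at $F^{-n}s$; otherwise $(**)$ would make $F=F^{1-n}F^{2n}F^{-n}$ regular at $s$. By Lemma 4, the orbit of $gs$ contains a break point of $F$. In particular $gs\in K\cup(p+K)$.

The function $x\mapsto g(x)-x \bmod K$ is $F$-invariant and has elementary level sets, so it is a constant $c\in\mathbb R/K$. The previous paragraph applies to every power of $g$. Thus $g^js\equiv p+jc$ takes at most two values modulo $K$. Since $\mathbb R/K$ is torsion-free, $c=0$.

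The break point on the orbit of $gs$ therefore lies in $\Sigma$, so $gs=F^iH^js$ for some $i,j$. If $j$ were odd, $g^{-1}F^iH^j$ would be a reverser fixing $s$, contrary to Lemma 6. So $j$ is even, and $g=F^iz^{j/2}$ by $(*)$.

**Conclusion.** Every reverser $R$ of $F$ lies in $H\,C(F)$, so $R=HF^iz^j$ for some $i,j$. Then $R^2=z^{2j+1}$ has order $m=2^{k-1}\ge2$. Hence $R$ has order $2^k$. ∎

## 6. Complement: the groups $G_n$

Let $\mathbb S$ be the circle group. The group $G_n$ consists of the bijections
$$f(x,i)=\bigl(x+\alpha_i(f),\ \sigma_f(i)\bigr)$$
of $\mathbb S\times\{1,\dots,n\}$. These are exactly the bijections commuting with the action $(x,i)+a=(x+a,i)$ of $\mathbb S$. For a cycle $C$ of $\sigma_f$, put $s(C)=\sum_{i\in C}\alpha_i(f)$. In this section the identity counts as an involution.

**Proposition 7** ([GL19, Theorems 1 and 2]). *Let $f\in G_n$.*

*(a) Let $\tau$ be an involution reversing $\sigma_f$. There is an involution $R\in G_n$ reversing $f$ with $\sigma_R=\tau$ if and only if $s(C)+s(\tau C)=0$ for every cycle $C$. In that case $R$ is determined over $C\cup\tau C$ by $\alpha_u(R)$, for any one $u\in C$.*

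- *If $\tau C\ne C$, this value is arbitrary.*
- *If $\tau C=C$, one can choose $u$ with $\tau u=\sigma_f^\epsilon u$ and $\epsilon\in\{0,1\}$. The only constraint is then $2\alpha_u(R)=2\epsilon\,\alpha_u(f)$.*

*(b) If $f$ is reversible in $G_n$, it is reversed by an involution of $G_n$.*

*Proof.* Let $u\in C$ and $e=(0,u)$. The points over $C$ are the points $f^je+a$, subject only to the relation $f^{|C|}e=e+s(C)$. A reverser $R$ with $Re=e'$ must satisfy
$$R(f^je+a)=f^{-j}e'+a.$$
For $e'$ over a cycle $C'$, this formula defines a bijection between the points over $C$ and those over $C'$ exactly when $|C'|=|C|$ and $s(C')=-s(C)$.

(a) Necessity and uniqueness follow at once. If $\tau C\ne C$, choose any $e'$ over $\tau u$, and define $R$ over $\tau C$ as the inverse map.

If $\tau C=C$, take $v\in C$, write $\tau v=\sigma_f^dv$, and put $u=\sigma_f^{\lfloor d/2\rfloor}v$. Then $\tau u=\sigma_f^\epsilon u$ with $\epsilon\in\{0,1\}$. For any such $u$ we have $e'=f^\epsilon e+b$, where $b=\alpha_u(R)-\epsilon\,\alpha_u(f)$. The formula gives $R^2e=e+2b$. So $R$ is an involution over $C$ exactly when $2b=0$.

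(b) A reverser matches the cycles of length $l$ and sum $s$ bijectively with those of length $l$ and sum $-s$. So the cycles with $2s\ne0$ can be paired off accordingly. On each pair, use the formula in one direction and its inverse in the other. On each cycle with $2s=0$, use the formula with $e'=e$. ∎
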